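\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{mainprop}{Main Proposition}

\newcommand{\Pone}{{\mathbf P^1}}
\newcommand{\F}{\mathbf F}
\newcommand{\oh}{\mathcal O}
\newcommand{\com}{\mathbb C}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\newcommand{\mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}
\title{Largest Degrees in Quantum Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we determine how large a power of each deformation parameter
can appear in a quantum product of Schubert classes. For the manifold $\F(n)$
of complete flags in $\com^n$, and for $k\leq n/2$, we show that the largest
exponent of $q_k$ in the quantum multiplication table is
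$$2k\log_3(n/k)+O(k),$$
with an absolute constant in the error term. The same formula holds for the
complete symplectic and orthogonal flag manifolds of rank $n$. For products of
$m-1$ classes, the base $3$ becomes $m/(m-2)$, and the error is at most $4mk$.

A quantum product of Schubert classes is a polynomial in $q_1,\ldots,q_{n-1}$.
The coefficient of a monomial $\bq^\bd$ counts rational curves of multidegree
$\bd$, and a basic problem is to say which monomials can occur. At the lower
end, the problem was solved for every $G/P$ by Fulton and Woodward \cite{fw},
who found the minimal degrees in a product.

The upper end is understood for Grassmannians. A bound was given by Yong
\cite{y}, and the exact answer by Postnikov \cite{p1}; the largest exponent in
the table of $Gr(k,n)$ is $\min(k,n-k)$. Cominuscule spaces are treated in
\cite{cmp} and \cite{bcmp}. For $\F(n)$, Postnikov described the monomials in a
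product as the weights of certain paths in the quantum Bruhat graph \cite{p2},
and Pak, Robichaux, and Xu studied the complexity of deciding whether a given
coefficient vanishes \cite{prx}. The grading of the ring gives
$\sum d_k\leq\binom n2$. We know of no earlier determination of the order of
growth of the individual exponents, even for $q_1$. Our result shows that they
exceed their Grassmannian counterparts by a logarithmic factor, and gives the
leading constant. It concerns the table as a whole, and does not give the
maximal degrees of a prescribed product.

We work with the tautological bundles $S_1\subset\cdots\subset S_n$ on a
rational curve, as in the hyperquot scheme approach to quantum cohomology
\cite{cf}. A degree occurs exactly when some curve of that degree has no first
order deformation fixing the marked points. On a Grassmannian, this can be read
from the splitting types of the tautological sub and quotient bundles. On a
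flag manifold, the tangent bundle is an iterated extension, and these types no
longer suffice.

The key step is to filter the tangent bundle using the Harder--Narasimhan
filtrations of all the $S_i$ at once. The Euler characteristics of the steps of
this filtration give the upper bound. They are controlled by the sum of squares
which also governs the boundary of the hyperquot scheme \cite[Lemma 1]{c}. The
graded pieces of the same filtration turn out to be sums of twists of the
subquotients $S_c/S_a$, and this gives the matching lower bound.

We treat $\F(n)$ first. In section \ref{qmult}, we reduce the problem to the
vanishing of a space of sections, and in section \ref{bundles} we construct the
filtration. In section \ref{results}, we deduce the theorems from a Main
Proposition and from an existence statement, Proposition \ref{exist}. These are
proved in sections \ref{main} and \ref{proof}. Section \ref{other} covers the
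other classical groups and the partial flag manifolds.

\section{Quantum products and rigid maps}
\label{qmult}

Let $X=G/P$ be a complex flag manifold, with Schubert varieties $\Omega_w$,
Schubert classes $\sigma_w$, and dual classes $\sigma_{w^\vee}$. The multidegree
$\bd=(d_k)$ of a map $f:\Pone\to X$ lists the degrees of the pullbacks of the
Schubert divisors. We write $|\bd|=\sum d_k$. Since $T_X$ is globally generated,
the space $\mor_\bd$ of such maps is smooth of pure dimension, with tangent
space $H^0(f^*T_X)$ at $f$.

Throughout the paper we fix an integer $m\geq3$ and set
$$\lambda=\frac m{m-2}.$$
The inequality $\ln\frac{1+x}{1-x}\geq2x$, at $x=1/(m-1)$, gives
\begin{equation}
\label{logs}
2\log_\lambda y\leq(m-1)\ln y\quad\mbox{for }y\geq1.
\end{equation}

Fix general points $t_1,\ldots,t_m\in\Pone$. If the codimensions of the
$\Omega_{w_i}$ add up to $\dim\mor_\bd$, the Gromov--Witten number
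$\langle\Omega_{w_1},\ldots,\Omega_{w_m}\rangle_\bd$ counts the maps in
$\mor_\bd$ which send each $t_i$ into a general translate of $\Omega_{w_i}$.
Otherwise it is zero. The small quantum product satisfies
$$\sigma_{w_1}*\cdots*\sigma_{w_{m-1}}=\sum_{\bd,w}\bq^\bd\,
\langle\Omega_{w_1},\ldots,\Omega_{w_{m-1}},\Omega_w\rangle_\bd\,\sigma_{w^\vee};$$
see \cite[\S10]{fp} and \cite{cf}. We say that $\bd$ {\it occurs} if $\bq^\bd$
appears in one of these products. Let $D_k(X)$ be the largest $d_k$ among the
degrees which occur. The multiplication table is the case $m=3$.

Call a map $f$ {\it rigid} if $H^0(f^*T_X(-m))=0$.

\begin{lem}
\label{rigid}
Every map counted by one of these Gromov--Witten numbers is rigid. Conversely,
the multidegree of a rigid map occurs.
\end{lem}
\begin{proof}
Let $ev:\mor_\bd\to X^m$ be evaluation at the $t_i$. The kernel of its
differential at $f$ is $H^0(f^*T_X(-t_1-\cdots-t_m))$. By Kleiman's theorem
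\cite{kl}, the preimage of a general translate of $\prod\Omega_{w_i}$ is finite
and reduced when the codimensions add up to $\dim\mor_\bd$. Its tangent space at
$f$ contains this kernel, so $f$ is rigid.

Conversely, suppose that the open set $U\subset\mor_\bd$ of rigid maps is
nonempty. Then $ev$ has finite fibers on $U$, so the closure $Y$ of $ev(U)$ has
pure dimension $\dim\mor_\bd$. The class of $Y$ is nonzero, and therefore pairs
nontrivially with some $\prod\Omega_{w_i}$ of complementary dimension. A general
translate of this product meets $Y$ and avoids $Y\smallsetminus ev(U)$, which
has smaller dimension. The corresponding Gromov--Witten number is positive.
\end{proof}

We record two consequences of the definition. First, a fiber of a projection
$G/P\to G/Q$ has trivial normal bundle. Hence a rigid map to the fiber is also
rigid as a map to $G/P$. Second, on $X=G/B$ we have $\deg f^*T_X=2|\bd|$. A
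rigid map has $\chi(f^*T_X(-m))\leq0$, so that
\begin{equation}
\label{total}
2|\bd|\leq(m-1)\dim X.
\end{equation}

\section{Flags of bundles on the line}
\label{bundles}

\subsection{Splitting types}
Every vector bundle $E$ on $\Pone$ is a sum of line bundles. We write
$$E=\bigoplus_l\oh(-e_l(E)),\qquad e_1(E)\geq e_2(E)\geq\cdots.$$
We call $E$ {\it balanced} if the $e_l(E)$ differ by at most one. Equivalently,
every twist of $E$ has $H^0=0$ or $H^1=0$. This is an open condition in
families.

Let $E^{\geq k}$ be the sum of the summands of degree at least $k$. These
subbundles form the Harder--Narasimhan filtration, and every map of bundles
preserves them. We have $E^{\geq k}/E^{\geq k+1}=M^k(E)\otimes\oh(k)$ for a
vector space $M^k(E)$ which is functorial in $E$.

A {\it flagged bundle} of rank $r$ is a sequence of subbundles
$$0=S_0\subset S_1\subset\cdots\subset S_r$$
with $S_i$ of rank $i$. We set $L_i=S_i/S_{i-1}$, $\delta_i=\deg L_i$, and
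$Q_i=S_r/S_i$. A map $f:\Pone\to\F(n)$ is a flagged bundle with $S_n=\oh^n$. Its
multidegree is given by $d_i=-\deg S_i$, and we put $d_0=d_n=0$.

\subsection{The bundles $T(F_\bullet)$}
Fix a flagged bundle of rank $r$, with projections $\pi_i:Q_i\to Q_{i+1}$. A
{\it chain} $F_\bullet$ consists of vector bundles $F_1,\ldots,F_{r-1}$ and
arbitrary maps $\gamma_i:F_i\to F_{i+1}$, where $F_r=0$. Define $T(F_\bullet)$
to be the kernel of
$$\bigoplus_{i=1}^{r-1}\sHom(F_i,Q_i)\longrightarrow
\bigoplus_{i=1}^{r-1}\sHom(F_i,Q_{i+1}),\qquad
(\xi_i)\mapsto(\pi_i\xi_i-\xi_{i+1}\gamma_i).$$
This map is triangular with surjective diagonal blocks, so it is surjective.
Therefore $T(F_\bullet)$ is a vector bundle, and $T$ is an exact contravariant
functor by the snake lemma. Moreover,
\begin{equation}
\label{chi}
\chi\big(T(F_\bullet)(-m)\big)=\sum_{i=1}^{r-1}\chi\big(\sHom(F_i,L_{i+1})(-m)\big).
\end{equation}

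For a map to $\F(n)$, the embedding of $\F(n)$ in a product of Grassmannians
identifies $f^*T_{\F(n)}$ with $T(S_\bullet)$. Accordingly, we call any flagged
bundle {\it rigid} if $H^0(T(S_\bullet)(-m))=0$.

\begin{lem}
\label{step}
Suppose that $S_1\subset\cdots\subset S_{r-1}$ is rigid, and that the summands of
$\sHom(S_{r-1},L_r)$ have degree less than $m$. Then
$S_1\subset\cdots\subset S_r$ is rigid.
\end{lem}
\begin{proof}
A section $(\xi_i)$ of $T(S_\bullet)(-m)$ has $\xi_{r-1}=0$. Each $\xi_i$ then
takes values in $(S_{r-1}/S_i)(-m)$, so the section belongs to the smaller
flagged bundle, and is zero.
\end{proof}

\subsection{The filtration}
For each integer $k$, the spaces $M_i^k=M^k(S_i)$ form a sequence of linear maps
$$M_1^k\to M_2^k\to\cdots\to M_{r-1}^k.$$
By Gabriel's theorem \cite{ga}, such a sequence is a direct sum of intervals, and
is determined by the ranks of all compositions. Here the {\it interval} $[a,c)$,
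for $1\leq a<c\leq r$, has $\com$ in positions $a,\ldots,c-1$, identity maps
between these, and zero elsewhere. We call the summands of $M_\bullet^k$ the
{\it intervals of level $k$}.

\begin{prop}
\label{filt}
The bundle $T(S_\bullet)$ has a filtration whose graded pieces are the bundles
$(S_c/S_a)(-k)$, one for each interval $[a,c)$ of each level $k$.
\end{prop}
\begin{proof}
The chain $S_\bullet$ is filtered by the chains $S_\bullet^{\geq k}$, with graded
pieces $M_\bullet^k\otimes\oh(k)$. Since $T$ is exact, it suffices to compute it
on $[a,c)\otimes\oh(k)$. A local section $(\xi_i)$ is determined by
$\xi_a:\oh(k)\to Q_a$, and the only condition is that the image of $\xi_a$ in
$Q_c$ be zero. This gives $(S_c/S_a)(-k)$.
\end{proof}

\section{The results}
\label{results}

In this section, we state two propositions and derive the theorems for $\F(n)$
from them. For a flagged bundle of rank $r$ and an integer $s$, define
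$$h_i(s)=h^1(S_i(s-1))=\sum_l\max(0,e_l(S_i)-s),\qquad
A(s)=\sum_{i=1}^{r-1}h_i(s).$$
For a map to $\F(n)$, all $e_l(S_i)$ are nonnegative, so that $A(0)=|\bd|$.

\begin{mainprop}
For a rigid map $\Pone\to\F(n)$ and every $s\geq0$,
\begin{equation}
\label{mainineq}
(m-2)A(s)\geq2\sum_{t>s}A(t).
\end{equation}
\end{mainprop}

\begin{prop}
\label{exist}
Let $1\leq N_0\leq N_1\leq\cdots$ be an unbounded sequence of integers, and let
$\Sigma_j=N_0+\cdots+N_{j-1}$, with $\Sigma_0=0$. Assume that
\begin{equation}
\label{growth}
(m-2)(N_{j-1}+N_j)\geq2\Sigma_{j-1}+m-1\quad\mbox{for all }j\geq1.
\end{equation}
Then for every $r$ there is a rigid flagged bundle of rank $r$, with every $S_i$
balanced, such that $\delta_i=\min\{j:i\leq N_j\}$.
\end{prop}

For such a flagged bundle, $\deg S_i=\sum_j\max(0,i-N_j)$. Setting $N_{-1}=0$, we
therefore have, for every $j\geq0$,
\begin{equation}
\label{deg}
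\deg S_i\geq ji-\Sigma_j,\quad\mbox{with equality if }N_{j-1}\leq i\leq N_j.
\end{equation}

The next lemma turns (\ref{mainineq}) into a bound on splitting types. We state
it in a form which also applies in section \ref{other}.

\begin{lem}
\label{tail}
Consider a flagged bundle of rank $r\leq n$. Suppose that (\ref{mainineq}) holds
for all $s\geq s_0$, and that $A(s_0)\leq(m-1)n^2/2$. Then for $1\leq l\leq i<r$,
$$e_l(S_i)\leq s_0+m-1+2\log_\lambda(n/l).$$
\end{lem}
\begin{proof}
Let $C(s)=\sum_{t\geq s}A(t)$. For $s\geq s_0$, inequality (\ref{mainineq}) says
that $C(s)\geq\lambda C(s+1)$, and also that $C(s)\leq\frac m2A(s)$. Hence
$$C(s)\leq\lambda^{s_0-s}\binom m2\frac{n^2}2\quad\mbox{for }s\geq s_0.$$

Put $e=e_l(S_i)$ and $s=e-m+1$. We may assume that $s\geq s_0$. The bundle
$S_i^{\geq1-e}$ has rank at most $i-l$, and it contains $S_{i-j}^{\geq1-e}$. So
for $0\leq j<l$, the bundle $S_{i-j}$ has at least $l-j$ summands of degree at
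most $-e$. Each of these contributes at least $1+2+\cdots+(m-1)$ to $C(s)$.
Therefore $C(s)\geq\binom m2\frac{l^2}2$, and $\lambda^{s-s_0}\leq(n/l)^2$.
\end{proof}

Since $\ln k!\geq k\ln k-k$, inequality (\ref{logs}) gives
\begin{equation}
\label{stirling}
\sum_{l=1}^k2\log_\lambda(n/l)\leq2k\log_\lambda(n/k)+(m-1)k.
\end{equation}

\begin{thm}
\label{upper}
Suppose that $\bd$ occurs for $\F(n)$. Then for $0\leq j<i\leq n$ and $k=i-j$,
$$|d_i-d_j|\leq2k\log_\lambda(n/k)+2(m-1)k.$$
\end{thm}
\begin{proof}
By Lemma \ref{rigid}, there is a rigid map of multidegree $\bd$. By the Main
Proposition and (\ref{total}), Lemma \ref{tail} applies with $s_0=0$. Its
conclusion holds trivially for $i=n$ as well. The inclusion
$\det S_j\subset\bigwedge^jS_i$ shows that $d_j\geq\sum_{l>k}e_l(S_i)$, so that
$$d_i-d_j\leq e_1(S_i)+\cdots+e_k(S_i).$$
Now (\ref{stirling}) gives the bound for $d_i-d_j$. Passing to annihilators is an
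automorphism of $\F(n)$ which exchanges $d_i$ with $d_{n-i}$. This gives the
bound for $d_j-d_i$.
\end{proof}

The bound on $d_k$ is sharp, and a single monomial shows this for all $k$ at once.

\begin{thm}
\label{lower}
There is a degree $\bd$ which occurs for $\F(n)$ and satisfies
$$d_k=d_{n-k}\geq2k\log_\lambda(n/k)-4mk\quad\mbox{for }1\leq k\leq n/2.$$
Consequently, for these $k$ we have $D_k(\F(n))=D_{n-k}(\F(n))$ and
$$-4mk\leq D_k(\F(n))-2k\log_\lambda(n/k)\leq2(m-1)k.$$
\end{thm}
\begin{proof}
By (\ref{logs}), the required lower bound for $d_k$ is negative when $k>n/4$. So
we may assume that $n\geq4$, and need only estimate $d_k$ for $k\leq r$, where
$r=\lfloor n/4\rfloor\geq n/7$.

Let $\beta=\sqrt\lambda$, so that $1<\beta<2$ and
$2/(\beta-1)=(m-2)(\beta+1)$. Take $N_j=\lfloor2\beta^j\rfloor$. Then
\begin{align*}
(m-2)(N_{j-1}+N_j)&\geq2(m-2)\big((\beta+1)\beta^{j-1}-1\big),\\
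2\Sigma_{j-1}&\leq2(m-2)(\beta+1)(\beta^{j-1}-1).
\end{align*}
The right hand sides differ by $2(m-2)\beta\geq m-1$, so (\ref{growth}) holds.
Let $S_\bullet$ be the flagged bundle of rank $r$ given by Proposition
\ref{exist}. Since $\delta_i$ is the least $j\geq0$ with $i\leq2\beta^j$, we have
$$\log_\beta(i/2)\leq\delta_i\leq\log_\beta i.$$
Let $\mu=(\deg S_r)/r$ and $j=\delta_r$. If $j\geq1$, then $r>2\beta^{j-1}$, and
$$\Sigma_j\leq\frac{2\beta^j}{\beta-1}\leq\frac{r\beta}{\beta-1}\leq mr.$$
By (\ref{deg}), $\mu\geq\delta_r-m$. This is also true when $j=0$.

Write $S_r=\oh(a-1)^b\oplus\oh(a)^{r-b}$, where $a=\lceil\mu\rceil$. We lengthen
the flag by embedding the summands $\oh(a-1)$, one at a time, in $\oh(a)^2$, with
quotient $\oh(a+1)$. We then add summands $\oh(a)$ until the rank is $2r$. At
each step the summands of $\sHom(S_i,L_{i+1})$ have degree at most $2$, so the
flagged bundle stays rigid by Lemma \ref{step}. Twisting by $\oh(-a)$ gives a
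rigid map $f:\Pone\to\F(2r)$. For $k\leq r$, it has
$$d_k\geq k(\mu-\delta_k)\geq k\Big(\log_\beta\frac n{14k}-m\Big)
\geq2k\log_\lambda(n/k)-4mk,$$
by (\ref{logs}) and $\ln14<3$.

Finally, $\F(2r)\times\F(n-4r)\times\F(2r)$ is a fiber of a projection from
$\F(n)$ to a partial flag manifold. Map $\Pone$ to the three factors by $f$, by a
constant, and by the annihilator of $f$. This map is rigid, and its multidegree
has the stated properties. The last assertion follows from Theorem \ref{upper}
with $j=0$, and from duality.
\end{proof}

For the first parameter in the multiplication table, the error is smaller.

\begin{cor}
For $m=3$ and $n\geq2$,
$$2\log_3n-2<D_1(\F(n))<2\log_3n+1.$$
\end{cor}
\begin{proof}
Consider a rigid map with $d_1\geq2$, and let $C(s)=\sum_{t\geq s}A(t)$. Then
$C(d_1-1)\geq1$. By the Main Proposition and (\ref{total}),
$$2\cdot3^{d_1-2}\leq2C(1)\leq A(0)<n^2/2.$$
Thus $3^{d_1}<3n^2$, which is the upper bound.

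The sequence $N_j=3^{\lfloor j/2\rfloor}$ satisfies (\ref{growth}) with equality,
and $\Sigma_{2t}=3^t-1$. Let $t\geq1$. By (\ref{deg}), the balanced bundle $S_r$
is $\oh(2t-2)^r$ for $r=(3^t-1)/2$, and is $\oh(2t-1)^r$ for $r=3^t-1$. Since
$S_1=\oh$, twisting gives rigid maps to $\F(r)$ with $d_1=2t-2$ and $d_1=2t-1$,
respectively. They remain rigid in $\F(n)$ for $n\geq r$. For the lower bound,
use the first map when $(3^t-1)/2\leq n<3^t$, and the second when
$3^t\leq n<(3^{t+1}-1)/2$.
\end{proof}

For example, the case $r=8$ shows that
$q_1^3q_2^4q_3^5q_4^4q_5^3q_6^2q_7$ appears in a product of two Schubert classes
on $\F(8)$.

\section{Main Proposition}
\label{main}

The proof considers the deformations of a flag which fix the upper part of the
Harder--Narasimhan filtration of every $S_i$. The two lemmas of this section hold
for any flagged bundle of rank $r$ and any integer $s$. Define a quotient chain
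of $S_\bullet$ and an integer by
$$F_i^s=S_i/S_i^{\geq-s},\qquad B(s)=\sum_{i=1}^{r-1}h_i(s)(\delta_{i+1}+s).$$

\begin{lem}
\label{euler}
We have
$$\chi\big(T(F_\bullet^s)(-m)\big)=\big(B(s)-(m-2)A(s)\big)-\big(B(s+1)-mA(s+1)\big).$$
\end{lem}
\begin{proof}
Both sides are sums over the summands $\oh(-e)$ of $S_1,\ldots,S_{r-1}$. A summand
with $e\leq s$ contributes zero to each side. For a summand of $S_i$ with $e>s$,
put $x=e-s$ and $y=\delta_{i+1}+s$. By (\ref{chi}), it contributes $x+y-m+1$ to
the left. It contributes
$$x(y-m+2)-(x-1)(y+1-m)=x+y-m+1$$
to the right.
\end{proof}

\begin{lem}
\label{squares}
We have $B(s)+\frac12h_r(s)^2\geq0$.
\end{lem}
\begin{proof}
Write $h_i=h_i(s)$, with $h_0=0$. The exact sequence
$$H^0(L_{i+1}(s-1))\to H^1(S_i(s-1))\to H^1(S_{i+1}(s-1))\to H^1(L_{i+1}(s-1))\to0$$
shows that $h_i-h_{i+1}\leq\chi(L_{i+1}(s-1))=\delta_{i+1}+s$. Since $h_i\geq0$,
$$B(s)\geq\sum_{i=0}^{r-1}h_i(h_i-h_{i+1})
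=\frac12\sum_{i=0}^{r-1}(h_i-h_{i+1})^2-\frac12h_r^2.$$
The last step is the identity used in \cite[Lemma 1]{c}.
\end{proof}

\begin{proof}[Proof of the Main Proposition]
Let $W(s)=(m-2)A(s)-B(s)$. By exactness, $T(F_\bullet^s)$ is a subbundle of
$T(S_\bullet)$. Since the map is rigid, $T(F_\bullet^s)(-m)$ has no sections, and
its Euler characteristic is at most zero. By Lemma \ref{euler}, this says that
\begin{equation}
\label{recursion}
W(s)\geq W(s+1)+2A(s+1).
\end{equation}
Both $W$ and $A$ vanish for large arguments, so $W(s)\geq2\sum_{t>s}A(t)$. For
$s\geq0$ we have $h_n(s)=0$, because $S_n$ is trivial. Lemma \ref{squares} then
gives $W(s)\leq(m-2)A(s)$.
\end{proof}

\section{Proof of Proposition \ref{exist}}
\label{proof}

We choose a general flagged bundle with the given degrees, and check that no
graded piece in Proposition \ref{filt} has a section after twisting by $\oh(-m)$.

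\begin{lem}
\label{ext}
Let $E=\bigoplus\oh(a_l)$ be balanced, and let $\delta\geq\max a_l$. Then a
general extension $0\to E\to E'\to\oh(\delta)\to0$ is balanced.
\end{lem}
\begin{proof}
If $t\leq\min a_l+1$, then $H^1(E'(-t))=0$. If $t>\delta$, then $H^0(E'(-t))=0$.
For each of the finitely many other $t$, these two groups are the cokernel and
the kernel of the connecting map
$$H^0(\oh(\delta-t))\to\bigoplus_lH^1(\oh(a_l-t)).$$
Maximal rank is an open condition, so it suffices to find one extension for each
$t$ such that this map has maximal rank.

By Serre duality, the $l$th component of an extension class is a linear form on
$H^0(\oh(\delta-a_l-2))$. Take it to be the sum of the evaluations at $t-a_l-1$
points of the affine line, with all points distinct as $l$ varies. The
evaluations at these points are a basis of
$H^0(\oh(t-a_l-2))^*=H^1(\oh(a_l-t))$. In these bases, the connecting map
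evaluates a polynomial of degree at most $\delta-t$ at distinct points. It
therefore has maximal rank.
\end{proof}

\begin{lem}
\label{general}
Given $\delta_1\leq\cdots\leq\delta_r$, there is a flagged bundle with these
degrees such that:
\begin{enumerate}
\item $S_c/S_a$ is balanced for all $0\leq a<c\leq r$;
\item the intervals of level $k$ are the maximal runs of consecutive integers in
the sets $\{1\leq i<r:\dim M_i^k\geq s\}$, for $s=1,2,\ldots$.
\end{enumerate}
\end{lem}
\begin{proof}
Flagged bundles with the given degrees are described by upper triangular
transition matrices of Laurent polynomials, with fixed diagonal. For any one pair
$(a,c)$, repeated use of Lemma \ref{ext} gives such a matrix with $S_c/S_a$
balanced. A general matrix in the affine span of these examples satisfies (1).

Now fix the bundles $S_i$, and replace the inclusions by general elements of the
spaces $\Hom(S_i,S_{i+1})$. By openness, these are still inclusions of
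subbundles, and (1) still holds. The map
$$\Hom(S_i,S_{i+1})\to\Hom(M_i^k,M_{i+1}^k)$$
is surjective, so each $M_\bullet^k$ is a general sequence of linear maps. The
sum of intervals in (2) has the same dimensions as $M^k_\bullet$, and its
composition from position $i$ to position $j$ has the largest possible rank,
$\min_{i\leq l\leq j}\dim M_l^k$. A general sequence has these same ranks, and
so is isomorphic to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Take $S_\bullet$ as in Lemma \ref{general}, and write $\Delta_i=\deg S_i$. Since
$S_i$ is balanced of nonnegative degree, only levels $k\geq0$ appear, and
\begin{equation}
\label{mult}
\dim M_i^k=\max\big(0,\,i-|\Delta_i-ki|\big).
\end{equation}
Let $[a,c)$ be an interval of level $k$, belonging to the set
$\{\dim M_i^k\geq s\}$, and put $j=k+m-1$. We claim that
\begin{equation}
\label{average}
\delta_{a+1}+\cdots+\delta_c\leq j(c-a).
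\end{equation}
Granting this, the summands of the balanced bundle $S_c/S_a$ have degree at most
$j$. Then $H^0((S_c/S_a)(-k-m))=0$, and Proposition \ref{filt} shows that
$S_\bullet$ is rigid.

If $c\leq N_j$, then each term in (\ref{average}) is at most $j$. So let
$c=N_j+p$ with $p\geq1$. We rewrite (\ref{growth}) as
\begin{equation}
\label{growth2}
\Sigma_{j-1}+\Sigma_{j+1}\leq(m-1)(N_{j-1}+N_j-1).
\end{equation}
Since $\dim M_{c-1}^k\geq s$, formulas (\ref{mult}) and (\ref{deg}) give
\begin{equation}
\label{right}
s\leq(k+1)(c-1)-\Delta_{c-1}\leq\Sigma_{j+1}-(m-1)(c-1).
\end{equation}

We first bound $c$. Using $N_j\leq N_{j+1}$, and (\ref{growth2}) for $j+1$, we get
$$2\Sigma_{j+1}\leq\Sigma_j+\Sigma_{j+2}\leq2(m-1)N_{j+1}.$$
As $s\geq1$, it follows from (\ref{right}) that $c\leq N_{j+1}$. Thus at most $p$
terms of (\ref{average}) exceed $j$, and those which do are equal to $j+1$.

We next show that $a\leq a'$, where $a'=N_{j-1}-p$. By (\ref{growth2}) and
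(\ref{right}),
$$(m-1)a'-\Sigma_{j-1}\geq\Sigma_{j+1}-(m-1)(c-1)\geq s.$$
In particular, $a'\geq1$. Let $a'\leq i\leq c-1$. There are two cases.
\begin{enumerate}
\item $\Delta_i\leq ki$. By (\ref{mult}) and (\ref{deg}),
$$\dim M_i^k\geq\Delta_i-(k-1)i\geq(m-1)i-\Sigma_{j-1}\geq s.$$
\item $\Delta_i>ki$. Then $\delta_l\geq k+1$ for all $l\geq i$. By (\ref{mult})
and (\ref{right}),
$$\dim M_i^k\geq(k+1)i-\Delta_i\geq(k+1)(c-1)-\Delta_{c-1}\geq s.$$
\end{enumerate}
Since $[a,c)$ is a maximal run, $a\leq a'$. The sum in (\ref{average}) therefore
contains the $p$ terms $\delta_i$ with $a'<i\leq N_{j-1}$, each of which is at
most $j-1$. These compensate for the terms equal to $j+1$, and (\ref{average})
follows.
\end{proof}

\section{Other flag manifolds}
\label{other}

\subsection{The results}
The exceptional groups have bounded rank, so the question of growth concerns the
classical groups. The answer for these is the same as for $\F(n)$.

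\begin{thm}
\label{classical}
Let $X=G/B$ be of type $B_n$, $C_n$, or $D_n$, with the usual numbering of the
simple roots. Then for $1\leq k\leq n$,
$$\big|D_k(X)-2k\log_\lambda(n/k)\big|\leq4mk.$$
\end{thm}

The upper bounds carry over to all partial flag manifolds.

\begin{prop}
If $q_k$ is a deformation parameter of $G/P$, then $D_k(G/P)\leq D_k(G/B)$.
\end{prop}
\begin{proof}
Let $f:\Pone\to G/P$ be rigid. Its lifts to $G/B$ are the Borel reductions of the
associated Levi bundle. By Grothendieck's theorem \cite{gr}, this bundle reduces
to a maximal torus. A suitable choice of Weyl chamber then gives a lift along
which the relative tangent bundle is a sum of line bundles of degree at most
zero. This lift is rigid, and has the same $d_k$ as $f$.
\end{proof}

\subsection{Isotropic flags}
Let $V$ be the natural symplectic or orthogonal representation of $G$. Set $r=n$
in types $B$ and $C$, and $r=n-1$ in type $D$. A map $f:\Pone\to G/B$ is a flagged
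bundle of rank $r$ with $S_r$ an isotropic subbundle of $V\otimes\oh$. We have
$d_k=-\deg S_k$ for $k<r$, and $d_k\leq-\deg S_r$ for $k\geq r$.

The bundle $f^*T_X$ consists of the compatible tuples of maps
$\xi_i:S_i\to V/S_i$, for $1\leq i\leq r$, such that
$\langle\xi_rx,y\rangle+\langle x,\xi_ry\rangle=0$. Let $F_1\to\cdots\to F_r$ be a
compatible sequence of quotient bundles of the $S_i$, and let
$T_G(F_\bullet)\subset f^*T_X$ consist of the tuples in which each $\xi_i$ factors
through $F_i$. The map $(\xi_i)\mapsto\xi_r$ gives an exact sequence
\begin{equation}
\label{iso}
0\to T(F_\bullet)\to T_G(F_\bullet)\to K\to0,
\end{equation}
where $T(F_\bullet)$ is formed from $F_1,\ldots,F_{r-1}$ as in section
\ref{bundles}. Here $K$ is an extension of $\mathrm{Sym}^2F_r^*$ in type $C$, or
of $\bigwedge^2F_r^*$ in types $B$ and $D$, by $F_r^*\otimes(S_r^\perp/S_r)$. The
sequence is exact on the right because $\xi_{r-1},\ldots,\xi_1$ can be lifted
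locally, one after another.

The bundle $S_r^\perp/S_r$ has degree zero, and has rank $1$, $0$, $2$ in types
$B$, $C$, $D$. Suppose that $F_r^*$ has rank $b$ and degree $g\geq0$. Then $K$ has
degree $bg$ in type $B$ and $(b+1)g$ in types $C$ and $D$. Its rank is at most
$b(b+3)/2\leq2b^2$. Hence
\begin{equation}
\label{K}
\chi(K(-m))\geq bg-2(m-1)b^2.
\end{equation}

\subsection{Proof of Theorem \ref{classical}}
Let $f$ be rigid, and put $s_0=2(m-1)$. For $s\geq s_0$, take
$F_i=S_i/S_i^{\geq-s}$. Then $b=h_r(s)-h_r(s+1)$ and $g=h_r(s)+bs$, so that
(\ref{K}) gives
$$\chi(K(-m))\geq b\,h_r(s)\geq\tfrac12h_r(s)^2-\tfrac12h_r(s+1)^2.$$
Since $\chi(T_G(F_\bullet)(-m))\leq0$, the sequence (\ref{iso}) and Lemma
\ref{euler} show that (\ref{recursion}) holds for $s\geq s_0$, with
$$W(s)=(m-2)A(s)-B(s)-\tfrac12h_r(s)^2.$$
By Lemma \ref{squares}, $W(s)\leq(m-2)A(s)$. So (\ref{mainineq}) holds for
$s\geq s_0$. By (\ref{total}) and $\dim X\leq n^2$, we also have
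$A(s_0)\leq|\bd|\leq(m-1)n^2/2$. Lemma \ref{tail} now gives, for $k<r$,
\begin{equation}
\label{sum}
d_k\leq\sum_{l=1}^k\big(3(m-1)+2\log_\lambda(n/l)\big).
\end{equation}

For the remaining $k$, take $F_r=L_r$ and $F_i=0$ for $i<r$. Rigidity and
(\ref{K}) give $-\delta_r\leq2(m-1)$, so that $-\deg S_r\leq d_{r-1}+2(m-1)$. Thus
(\ref{sum}) holds for all $k\leq n$. By (\ref{stirling}),
$$d_k\leq2k\log_\lambda(n/k)+4(m-1)k.$$

For the lower bound we may again assume that $k\leq n/4$, so that $k<r$. The flags
in a fixed maximal isotropic subspace form a copy of $\F(n)$, which is a fiber of
a projection $G/B\to G/P$. The rigid map constructed for Theorem \ref{lower} is
therefore rigid in $X$, and it has the same $d_k$. \qed

\end{document}
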